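\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ca}{{\mathbf{C}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title[On integer matrices in prescribed conjugacy classes]{On integer
matrices in prescribed conjugacy classes with sum zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): Primary 15A24, 14G12;
Secondary 15B36, 16G20.}

\begin{abstract}
We study the additive Deligne-Simpson problem over the integers.
For arbitrary integer matrices satisfying a rank inequality, we show that
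irreducible $p$-adic solutions can be approximated by integer solutions
lying in prescribed $\SL_n(\Z)$-conjugacy classes. For diagonalizable
matrices with integer eigenvalues we prove the same under a condition on a
Kac-Moody root. For complex conjugacy classes with integer eigenvalues,
we show that an irreducible solution exists over $\Z$ whenever one exists
over $\mathbb{C}$, and that the integer solutions are then Zariski dense.
\end{abstract}
\maketitle

\section{Introduction}
The additive form of the Deligne-Simpson problem \cite{Kostov,Simp} asks when
\begin{equation}
\label{e:sum}
A_1+A_2+\dots+A_k=0
\end{equation}
can be solved by $n\times n$ matrices taken from given conjugacy classes
$C_1,\dots,C_k$. One wants the solution to be \emph{irreducible}: over an
algebraically closed field containing their entries, the $A_i$ should have
no common invariant subspace apart from the two trivial ones.
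Crawley-Boevey \cite{CB} answered this question over algebraically closed
fields, and the multiplicative form has since been settled over
$\mathbb{C}$ in \cite{CBS,CBHu,Shu}.

Here we ask for solutions in integer matrices. A complex conjugacy class
usually breaks up into many classes over $\Z$. For an irreducible
characteristic polynomial $f$, for instance, the $\GL_n(\Z)$-classes
correspond to the ideal classes of $\Z[t]/(f)$, see \cite{LMac}.
So we fix nonscalar integer matrices $B_1,\dots,B_k$, and for a ring $R$ we put
\[
T(R)=\Bigl\{(g_1,\dots,g_k)\in\SL_n(R)^k \Bigm| \sum_{i=1}^k g_iB_ig_i^{-1}=0\Bigr\}.
\]
An element of $T(R)$ is called irreducible if the solution
$A_i=g_iB_ig_i^{-1}$ is. If $T(\Z)$ has an irreducible element, then so has
$T(\Z_p)$ for every prime $p$. We say that $(B_i)$ has the
\emph{approximation property} if the following strong converse holds:
given an irreducible $g_p\in T(\Z_p)$ for every $p$, and a finite set $S$ of
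primes, there are irreducible elements of $T(\Z)$ arbitrarily close to $g_p$
for all $p\in S$ at once. In particular the only obstructions are then the
$p$-adic ones; neither class groups nor the real place contribute any.

Our first result makes no assumption on eigenvalues or Jordan forms.
Let $r_i$ be the least rank of $B_i-\xi 1$ for $\xi\in\mathbb{C}$.

\begin{theorem}
\label{t:rank}
Suppose there are integers $b_i$ with $0\le b_i\le r_i$, $b_i<n/4$ and
\[
b_1+b_2+\dots+b_k\ge 2n.
\]
Then $(B_i)$ has the approximation property.
\end{theorem}

For example, this applies to any sixteen matrices with irreducible
characteristic polynomials if $n\ge5$, and to any nine if $n\ge 36$.
If all $r_i<n/4$, the hypothesis reads $\sum r_i\ge 2n$. For nilpotent
matrices that inequality is needed even for an irreducible complex solution
\cite[\S5]{CB}.

For the other results we use the root system of \cite{CB}.
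Given nonscalar classes $C_i$, write the minimal polynomial of $A\in C_i$ as
$\prod_{j=1}^{d_i}(t-\xi_{i,j})$, and let $r_{i,j}$ be the rank of
$\prod_{\ell=1}^j(A-\xi_{i,\ell}1)$. Take the star-shaped graph with centre
$0=[i,0]$, whose $i$-th arm has the successive vertices
$[i,1],\dots,[i,d_i-1]$. Let $I$ be its vertex set and $\Ca$ its generalized
Cartan matrix, and define
\[
\alpha_0=n,\qquad \alpha_{[i,j]}=r_{i,j},\qquad
\lambda_0=-\sum_i\xi_{i,1},\qquad \lambda_{[i,j]}=\xi_{i,j}-\xi_{i,j+1}.
\]
Put $q(\beta)=\frac12\beta^T\Ca\beta$. The set $\Sigma_\lambda$ consists of the
positive roots $\beta$ with $\lambda\cdot\beta=0$ such that
$1-q(\beta)>\sum_s(1-q(\beta^{(s)}))$ whenever $\beta$ is a sum of at least two
positive roots $\beta^{(s)}$ with $\lambda\cdot\beta^{(s)}=0$.
The theorem of \cite{CB} is that an irreducible complex solution exists
exactly when $\alpha\in\Sigma_\lambda$.
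A vector is \emph{sincere} if none of its components is zero.

\begin{theorem}
\label{t:diag}
Suppose the $B_i$ are diagonalizable over $\Q$, and let $\alpha$ be the vector
attached to their conjugacy classes. If the Weyl group orbit of $\alpha$
contains a sincere element of $\Sigma_0$, then $(B_i)$ has the approximation
property.
\end{theorem}

The condition on $\alpha$ holds whenever $\sum r_i\ge 2n$, apart from the
special types (I) and (II) of \cite[\S5]{CB}. Thus three matrices, each with
$n$ distinct integer eigenvalues, have the approximation property for every
$n\ge3$. We shall see that this is false for $n=2$.

If only the complex classes are prescribed, no extra condition on $\alpha$ is
needed, and all Jordan forms are allowed.

\begin{theorem}
\label{t:exist}
Suppose the $C_i$ have integer eigenvalues. Equation {\rm(\ref{e:sum})} has an
irreducible solution in integer matrices $A_i\in C_i$ if and only if
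$\alpha\in\Sigma_\lambda$. When this holds, the integer solutions are Zariski
dense in the variety of all complex solutions with $A_i\in C_i$. Moreover,
irreducible solutions over $\Z_p$, given for finitely many $p$, can be
approximated simultaneously by $\GL_n(\Z_p)$-conjugates of one integer solution.
\end{theorem}

Multiplicative equations behave quite differently. The integral Hasse
principle can fail for Markoff surfaces \cite{GS,LM} and for commutators in
$\SL_2(\Z)$ \cite{GMS}, and the general density theorem for integral points on
character varieties in \cite{OAI} allows a finite extension of the number field.
We know of no earlier local-global theorem for (\ref{e:sum}) in prescribed
integral classes. Our results do not settle that problem completely. In
particular, they say nothing about three matrices with irreducible
characteristic polynomials.

The proofs use the fibration method for strong approximation, as in
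\cite{CTX}, with fibres which are affine spaces. When the eigenvalues are
rational such fibres come from the moment map of \cite{CBmm}. For
Theorem~\ref{t:rank} there may be no rational eigenvectors. The point there is
that a conjugacy class still contains large affine subspaces defined over $\Q$.

Sections \ref{s:preproj} and \ref{s:linear} collect the tools, and
Theorem~\ref{t:rank} is proved in Section~\ref{s:rank}.
In Section~\ref{s:integral} we prove an approximation theorem for arbitrary
quivers without loops, from which Theorems \ref{t:diag} and \ref{t:exist} are
deduced in Section~\ref{s:deduce}. The counterexample is in
Section~\ref{s:rigid}.

\section{Deformed preprojective algebras}
\label{s:preproj}
Let $Q$ be a quiver without loops, with vertex set $I$, and define $\Ca$, $q$
and $\Sigma_\lambda$ from its underlying graph. For $\alpha\in\N^I$ let
$\Rep(\alpha)$ be the space of matrix representations of $Q$ with dimension
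vector $\alpha$, and let $G=\prod_v\GL_{\alpha_v}$. A representation of the
double of $Q$ is a pair $z=(x,y)$, where $x\in\Rep(\alpha)$ and $y$ gives the
matrices for the reversed arrows $a^*$. Put
\[
\mu(x,y)_v=\sum_{h(a)=v}x_ay_{a^*}-\sum_{t(a)=v}y_{a^*}x_a .
\]
The equations $\mu(x,y)_v=\lambda_v1$ define a scheme $N=N(\lambda,\alpha)$,
whose points are the representations of the deformed preprojective algebra
$\Pi^\lambda$ of \cite{CBH}. By `simple' we always mean absolutely simple.
A \emph{brick} is a representation whose only endomorphisms are scalars.
We need three known facts. In (F1) and (F3) the field is algebraically closed.

\begin{itemize}
\item[(F1)] $N$ contains a simple representation if and only if
$\alpha\in\Sigma_\lambda$. In that case $N$ is irreducible of dimension
$2\dim\Rep(\alpha)-\dim G+1$, and the simple representations form a dense open
subset $N^s$. See \cite[Theorem 1.2]{CBmm}.

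\item[(F2)] Over any field, the linear map $y\mapsto\mu(x,y)$ has kernel dual
to $\Ext^1(x,x)$, and its image is the annihilator of $\End(x)$ for the trace
form. See \cite[Lemma 3.1]{CBmm}. Thus the image consists of all tuples with
total trace zero exactly when $x$ is a brick. In the same way the derivative
of $\mu$ at $z$ has image the annihilator of $\End(z)$, so $N$ is smooth at any
$z$ which is a brick.

\item[(F3)] Let $Q$ be the star with arrows $a_{i,j}:[i,j]\to[i,j-1]$, and let
$\alpha$ and $\lambda$ be as in the introduction. The formula
$A_i=a_{i,1}a_{i,1}^*+\xi_{i,1}1$ maps the open subset of $N$ where all
$a_{i,j}$ are injective and all $a^*_{i,j}$ are surjective onto the variety of
solutions with $A_i\in C_i$. The preimage of the set of irreducible solutions
is $N^s$. Up to choice of bases, the representation over a given solution has
the image of $\prod_{\ell\le j}(A_i-\xi_{i,\ell}1)$ at the vertex $[i,j]$, with
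$a_{i,j}$ the inclusion and $a_{i,j}^*$ induced by $A_i-\xi_{i,j}1$.
See \cite[\S3]{CB}.
\end{itemize}

In particular, if $\alpha\in\Sigma_\lambda$ then the variety of all solutions
with $A_i\in C_i$ is irreducible.

\section{Linear equations with parameters}
\label{s:linear}
For a finite set $S$ of primes, let $\Z_S$ be the ring obtained from $\Z$ by
inverting them. It is dense in $\prod_{p\in S}\Q_p$. Hence, by using elementary
matrices, $\SL_m(\Z_S)$ is dense in $\prod_{p\in S}\SL_m(\Q_p)$.
We say that a statement holds \emph{for large $S$} if it holds for all finite
$S$ containing some fixed finite set.

We shall often use the following consequence of the implicit function theorem:
a smooth $\Q_p$-point of a variety can be moved, by an arbitrarily small
amount, into any Zariski dense open subset.

Let $Y$ be an affine space or a product of special linear groups, and let
$Y^\circ$ be an open subset, defined over $\Q$, whose complement has codimension
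at least two. Then $Y^\circ(\Q)$ is dense in the space of finite adelic points
of $Y^\circ$. This is proved in \cite{CX,Wei} for affine space, and in
\cite{CLX} for quasi-split simply connected semisimple groups.

\begin{lemma}
\label{l:linear}
Let $\Phi$ be an $e\times m$ matrix and $\psi$ a column vector of length $e$,
with entries in $\Q[Y]$. Assume that the set $Y^\circ$ where $\Phi$ has rank $e$
has complement of codimension at least two. For large $S$, any solutions
$(y_p,u_p)\in Y^\circ(\Q_p)\times\Q_p^m$, $p\in S$, of
\[
\Phi(y)u=\psi(y)
\]
can be approximated simultaneously by a solution in $Y(\Z_S)\times\Z_S^m$.
\end{lemma}

\begin{proof}
Take $S$ so large that $\Phi$ and $\psi$ are defined over $\Z_S$, and that for
each $p\notin S$ there is a point of $Y(\Z_p)$ at which $\Phi$ has rank $e$
modulo $p$. By the result just quoted there is $y\in Y(\Z_S)$, as close as we
like to the $y_p$, such that $\Phi(y)$ has rank $e$ modulo every $p\notin S$.
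Since $\Phi(y_p)$ has rank $e$, the equation $\Phi(y)u=\psi(y)$ has a solution
over $\Q_p$ close to $u_p$. The map $\Phi(y):\Z_S^m\to\Z_S^e$ is onto, so the
solutions over $\Z_S$ form a coset of a free direct summand of rank $m-e$.
They are therefore dense in the product of the solution sets over the $\Q_p$,
$p\in S$.
\end{proof}

\section{Proof of Theorem \ref{t:rank}}
\label{s:rank}
We begin with a single rational matrix $B$. Let $r$ be the least rank of
$B-\xi1$ for $\xi\in\mathbb{C}$, and fix an integer $b$ with $1\le b\le r$ and
$4b<n$.

\begin{lemma}
\label{l:rows}
There is a $b$-dimensional space $U$ of rational row vectors with
$\dim(U+UB)=2b$.
\end{lemma}

\begin{proof}
Choose $U$ of the largest possible dimension $c$ such that $U'=U+UB$ has
dimension $2c$, and suppose that $c<b$. For every row vector $v$, the images of
$v$ and $vB$ modulo $U'$ are linearly dependent. As $U'$ has codimension at
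least two, there is a single scalar $\xi$ with $vB\equiv\xi v$ modulo $U'$ for
all $v$. So the row space of $B'=B-\xi1$ lies in $U'=U\oplus UB'$.

Since $\rank B'>c$, there is $v$ such that $u_1=vB'$ is a nonzero element of
$U$. Extend it to a basis $u_1,\dots,u_c$ of $U$. The row vectors killed by $B'$
form a space of dimension at least $n-2c\ge 2c+2$. Hence we may assume that
$v\notin U'$, and we can find $w\notin U'+\Q v$ with $wB'=0$. Now the span of
$u_1+w,u_2,\dots,u_c,v$ contradicts the choice of $c$.
\end{proof}

Fix such a $U$, with basis $\ell_1,\dots,\ell_b$. Let $H$ be the space of column
vectors annihilated by $U+UB$, and put
\[
\mathfrak{u}=\Bigl\{\sum_j w_j\ell_j \Bigm| w_j\in H\Bigr\},
\qquad W=[\mathfrak{u},B]\subseteq\mathfrak{sl}_n .
\]
If $u,u'\in\mathfrak{u}$ then $uu'=uBu'=0$. It follows that $1+u$ belongs to
$\SL_n$, that it commutes with every element of $W$, and that
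\begin{equation}
\label{e:affine}
(1+u)B(1+u)^{-1}=B+[u,B].
\end{equation}
Thus the conjugacy class of $B$ contains the affine space $B+W$.

To see when conjugates of such spaces $W$ span $\mathfrak{sl}_n$, we estimate
how a conjugacy class meets the annihilator $W^\perp$ of $W$ for the trace form.
For this we work over $\overline{\Q}$. Given a conjugacy class $O$, take for each
eigenvalue the partition dual to that formed by its Jordan block sizes, and let
$n_1\ge\dots\ge n_e$ be the list of all parts of these partitions. Then $e$ is
the degree of the minimal polynomial, and $\dim O=n^2-\sum n_j^2$. Define
\[
d(O)=\dim O+e=n^2-\sum_{j=1}^e(n_j^2-1).
\]

\begin{lemma}
\label{l:flags}
Let $Z$ be a nonzero nilpotent endomorphism of an $n$-dimensional space $V$,
with conjugacy class $O$. In the variety of flags $E_1\subset E_2\subset V$ of
dimensions $b$ and $2b$, the condition $ZE_1\subseteq E_2$ has codimension at
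least $b\,d(O)/2n$.
\end{lemma}

\begin{proof}
Let $J$ be the largest $Z$-invariant subspace of $E_1$. Write $m$ for its
dimension, and $(m_1,\dots,m_e)$ for the partition dual to its Jordan type,
allowing zero parts. The invariant subspaces of this type form a variety of
dimension
\[
\dim\Hom_Z(J,V)-\dim\End_Z(J)=\sum_j m_j(n_j-m_j).
\]

Now fix $J$. The two maps $1,Z:V/J\to V/J$ form a regular representation $X$ of
the Kronecker quiver, and $P=(E_1/J,E_2/J)$ is a subrepresentation. Being a
subrepresentation of $X$, it has no preinjective summand. It has no regular
summand either, since that would give a nonzero invariant subspace of $E_1/J$.
So $P$ is preprojective, whence $\Ext^1(P,X)=0$ and $\Ext^1(P,X/P)=0$.
The tangent space $\Hom(P,X/P)$ to the variety of subrepresentations therefore
has dimension
\[
(b-m)(n-b)+(2b-m)(n-2b)-2(b-m)(n-2b)=b(n-b)-mb .
\]
The flag variety has dimension $b(n-b)+b(n-2b)$. Hence the flags with $J$ of the
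given type have codimension at least
\[
c=b(n-2b)+mb-\sum_j m_j(n_j-m_j).
\]

Put $t=b-m\ge0$ and $\kappa=\bigl(n^2+\sum_j(n_j^2-1)\bigr)/2n$, so that
$d(O)/2n=n-\kappa$. Then
\[
c-\frac{b\,d(O)}{2n}=t(\kappa-2b)+\sum_j m_j(\kappa-n_j)-\sum_j m_j(b-m_j).
\]
On multiplying by $b=t+\sum m_j$, the right hand side becomes
\begin{multline*}
t^2(\kappa-2b)+\sum_j m_j^2(\kappa-n_j)+\sum_j t\,m_j(2\kappa-n_j-3b)\\
+\sum_{j<l}m_jm_l(2\kappa-n_j-n_l-2b).
\end{multline*}
We check that every bracket is nonnegative. First, $\kappa\ge n/2>2b$. Second,
$\kappa-n_j\ge((n-n_j)^2-1)/2n\ge0$, because $n_j<n$. Finally, using
$s-s^2/n\le n/4$ for real $s$, together with $4b\le n-1$ and $n\ge5$, we have
\[
2\kappa-n_j\ge\frac{3n}{4}-\frac1n\ge3b,
\qquad
2\kappa-n_j-n_l\ge\frac n2-\frac2n\ge2b. \qedhere
\]
\end{proof}

\begin{lemma}
\label{l:codim}
If $O$ is any nonscalar conjugacy class, then $O\cap W^\perp$ has codimension at
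least $b\,d(O)/2n$ in $O$.
\end{lemma}

\begin{proof}
Write $\delta(O)=\dim O-b\,d(O)/2n$. We must show that
$\dim(O\cap W^\perp)\le\delta(O)$. We first degenerate $O$, and then $W$.

The linear factors of the minimal polynomial of $O$ can be ordered so that the
product of the first $j$ of them has rank $n-n_1-\dots-n_j$. So the cone at
infinity of the closure of $O\cap W^\perp$ lies in $\mathcal{N}\cap W^\perp$, where
\[
\mathcal{N}=\{Z\mid \rank Z^j\le n-n_1-\dots-n_j\text{ for }1\le j\le e\}.
\]
This gives $\dim(O\cap W^\perp)\le\dim(\mathcal{N}\cap W^\perp)$.

Decompose the space of column vectors as $H\oplus V_1\oplus V_2$, where $V_1$ is
annihilated by $U$ and $V_2$ by $UB$. A typical element of $W$ is
\[
\sum_j w_j(\ell_jB)-\sum_j(Bw_j)\ell_j\qquad(w_j\in H).
\]
The first sum is an arbitrary element of $W_0=\Hom(V_1,H)$, and determines the
$w_j$. The second lies in $\Hom(V_2,H\oplus V_1)$. Conjugate by the matrix which
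acts on $H$, $V_1$, $V_2$ as $1$, $t^2$, $t$. This multiplies $\Hom(V_1,H)$,
$\Hom(V_2,H)$ and $\Hom(V_2,V_1)$ by $t^{-2}$, $t^{-1}$ and $t$, so the conjugate
of $W$ tends to $W_0$ as $t\to0$. Since $\mathcal{N}$ is a closed cone, stable
under conjugation, semicontinuity of fibre dimension in projective families gives
\[
\dim(\mathcal{N}\cap W^\perp)\le\dim(\mathcal{N}\cap W_0^\perp).
\]

A matrix $Z$ lies in $W_0^\perp$ exactly when $(UB)Z\subseteq U+UB$. This is the
condition of Lemma~\ref{l:flags}, for the action on row vectors. Its codimension
is the same whether one moves the flag or moves $Z$ in its class. Thus
$\dim(O'\cap W_0^\perp)\le\delta(O')$ for each of the finitely many nonzero
classes $O'\subseteq\mathcal{N}$.

The partition $(n'_j)$ of such a class dominates $(n_j)$, so it is obtained from
$(n_j)$ by repeatedly moving a unit from one part to a part at least as large.
Each move lowers $n^2-\sum n_j^2$ by at least two, and lowers the number of parts
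by at most one. As $b/2n<1/8$, it follows that $\delta(O')\le\delta(O)$.
Also $\delta(O)\ge0$, since $\dim O\ge e$, and this deals with the zero class.
\end{proof}

We now prove the theorem. Suppose that irreducible elements $g_p\in T(\Z_p)$ are
given. Then $\sum\tr B_i=0$. Construct $\mathfrak{u}_i$ and $W_i$ from $B_i$ and
$b_i$ as above, taking both to be zero if $b_i=0$, and choose a basis of
$\mathfrak{u}_i$ consisting of integer matrices. Let $Y=\SL_n^k$. By
(\ref{e:affine}), if $g\in Y$ and $u_i\in\mathfrak{u}_i$, then the tuple
$(g_i(1+u_i))$ belongs to $T$ if and only if
\begin{equation}
\label{e:system}
\sum_i g_i[u_i,B_i]g_i^{-1}=-\sum_i g_iB_ig_i^{-1}.
\end{equation}
This is a linear equation for the $u_i$, with values in $\mathfrak{sl}_n$.
Let $Y^\circ$ be the open set where it has full rank, that is, where
$\sum_i g_iW_ig_i^{-1}=\mathfrak{sl}_n$.

The complement of $Y^\circ$ has codimension at least two. Indeed, if
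$g\notin Y^\circ$ then there is a nonscalar $Z$ with $g_i^{-1}Zg_i\in W_i^\perp$
for all $i$. Consider those pairs $(Z,g)$ with this property for which the class
$O$ of $Z$ has a given partition $(n_1,\dots,n_e)$, and write $d=d(O)$. Such a $Z$
has at most $e$ eigenvalues, so it varies in a set of dimension at most $d$. For
fixed $Z$, Lemma~\ref{l:codim} confines $g$ to a set of codimension at least
$\sum_i b_id/2n\ge d$. So these pairs form a set of dimension at most $\dim Y$.
The nonempty fibres of its projection to $Y$ have dimension at least two, since
$Z$ can be replaced by $sZ+t1$ with $s\ne0$. There are only finitely many
partitions, so the claim follows.

Next we show that $T\cap Y^\circ$ is Zariski dense in $T$. It is nonempty, for we
can take any $g\in Y^\circ$ and solve (\ref{e:system}), and $(g_i(1+u_i))$ is
still in $Y^\circ$ because $1+u_i$ centralizes $W_i$. Define $\widetilde T$ like
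$T$, with $\GL_n$ in place of $\SL_n$. It is a principal bundle over the variety
of solutions, whose structure group is the product of the centralizers of the
$B_i$ in $\GL_n$. This group is connected. The base is irreducible by (F1) and
(F3), since an irreducible solution exists. So $\widetilde T$ is irreducible, and
the condition defining $Y^\circ$ holds on a dense open subset of it. This
condition is unchanged by rescaling the $g_i$, and the rescaling map
$T\times\mathbb{G}_m^k\to\widetilde T$ is \'etale. Hence it holds on a dense open
subset of $T$.

Now $T$ is smooth at $g_p$, because for an irreducible solution the map
$(v_i)\mapsto\sum[v_i,A_i]$ from $\mathfrak{sl}_n^k$ to $\mathfrak{sl}_n$ is onto.
After moving each $g_p$ slightly, we may therefore assume that $g_p\in Y^\circ$.
Enlarge $S$ so that it is nonempty and Lemma~\ref{l:linear} applies, and use the
solutions $(g_p,0)$ of (\ref{e:system}). We obtain an element $(g_i(1+u_i))$ of
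$T(\Z_S)$ close to $g_p$ for all $p\in S$. It is integral at these primes too, so
it lies in $T(\Z)$. It is irreducible because irreducibility is an open condition.
This proves Theorem~\ref{t:rank}.

\section{Integral representations}
\label{s:integral}
In this section $Q$ is any quiver without loops and $\lambda\in\Z^I$, so that $N$
is defined over $\Z$. A point over $\Z$ or $\Z_p$ is called simple if it is simple
over the field of fractions.

\begin{theorem}
\label{t:quiver}
Let $\alpha\in\Sigma_\lambda$.
\begin{itemize}
\item[(a)] For every prime $p$ there is a simple point in $N(\Z_p)$.
\item[(b)] Given simple points $z_p\in N(\Z_p)$ for $p$ in a finite set $S$, there
are a simple point $z\in N(\Z)$ and elements $h_p\in G(\Z_p)$ such that $h_pz$ is
as close as we wish to $z_p$ for all $p\in S$.
\item[(c)] If the Weyl group orbit of $\alpha$ contains a sincere element of
$\Sigma_0$, then one can take $h_p=1$.
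\end{itemize}
\end{theorem}

It is convenient to work with the following two statements.
\begin{itemize}
\item[(A)] For large $S$, and any nonempty open sets $U_p\subseteq N^s(\Q_p)$,
there is $z\in N(\Z_S)$ with $z\in G(\Q_p)U_p$ for all $p\in S$.
\item[(B)] The same holds with $z\in U_p$ for all $p\in S$.
\end{itemize}
Given (a), we may enlarge $S$ in the theorem, and take $U_p$ to be a small
neighbourhood of $z_p$ in $N(\Z_p)$. Then (B) gives the conclusion of (c).
Also (A) gives (b). Namely, if $h_pz\in U_p$ with $h_p\in G(\Q_p)$, then $z$
preserves the image under $h_p^{-1}$ of the standard $\Z_p$-lattices at the
vertices. Intersecting these with the standard $\Z_S$-lattices gives
$\Z$-lattices preserved by $z$, and we rewrite $z$ in bases of them.

Let $v$ be a vertex with $\lambda_v\neq0$. Put
$\alpha'=\alpha-(\Ca\alpha)_v\epsilon_v$, where $\epsilon_v$ is the coordinate
vector, and $\lambda'_w=\lambda_w-\Ca_{vw}\lambda_v$. Then
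$\alpha'\in\Sigma_{\lambda'}$ by \cite[Lemma 5.2]{CBmm}.

\begin{lemma}
\label{l:reflect}
Each of {\rm(a)} and {\rm(A)} holds for $(\lambda',\alpha')$ if it holds for
$(\lambda,\alpha)$. The same is true of {\rm(B)}, provided that $\alpha_v$ and
$\alpha'_v$ are nonzero.
\end{lemma}

\begin{proof}
We recall the reflection functor of \cite[\S5]{CBH}. Let $X_v$ be the space at
$v$, and let $E$ be the direct sum of the spaces at the other ends of the arrows
of $Q$ incident with $v$. After absorbing signs, the maps at $v$ form a pair
$\iota:X_v\to E$, $\pi:E\to X_v$ with $\pi\iota=\lambda_v1$. They enter the other
relations only through the diagonal blocks of $\iota\pi$. Call $z\in N$ and
$z'\in N'=N(\lambda',\alpha')$ \emph{related} if they agree away from $v$ and
\[
\iota'\pi'=\iota\pi-\lambda_v1 .
\]
Related points are either both simple or both not simple. Over a ring in which
$\lambda_v$ is invertible, the displayed equation says that $\iota\pi/\lambda_v$
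and $\iota'\pi'/\lambda'_v$ are complementary idempotents. Hence
$\Delta=\det(\iota,\iota')$ is a unit. Over $\Q$ the related pairs form a
principal $\GL_{\alpha'_v}$-bundle over $N$ and a principal
$\GL_{\alpha_v}$-bundle over $N'$. If $\alpha_v,\alpha'_v\neq0$, the pairs with
$\Delta=1$ form principal bundles for the two special linear groups. All these
projections are open and surjective on $\Q_p$-points.

If $z$ is defined over $\Z_p$ or $\Z_S$, then so is some related $z'$, whether or
not $\lambda_v$ is invertible in that ring. One takes the free module $\ker\pi$ at
$v$, with $\iota'$ the inclusion and $\pi'=\iota\pi-\lambda_v1$. This deals with
(a). It also deals with (A): given $U'_p$, apply (A) to the sets $U_p$ of points
related to a point of $U'_p$.

For (B), let $S$ contain the prime factors of $\lambda_v$, and let $U_p$ be the set
of points related, with $\Delta=1$, to a point of $U'_p$. Take $z\in N(\Z_S)$ lying
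in all the $U_p$, and a related $z'\in N'(\Z_S)$. By rescaling a basis vector at
$v$ we arrange that $\Delta=1$. Then $z'\in\SL_{\alpha'_v}(\Q_p)U'_p$ for all
$p\in S$, so some element of $\SL_{\alpha'_v}(\Z_S)$ moves $z'$ into all the $U'_p$.
\end{proof}

The next lemma is a version of Langton's argument \cite{Lan}.

\begin{lemma}
\label{l:lattice}
Let $\beta$ be an indivisible vector in the fundamental region, with
$\lambda\cdot\beta=0$. There is a dense open subset $\Omega\subseteq\Rep(\beta)$,
defined over $\Q$ and consisting of bricks, with the following property. For every
prime $p$, each $x\in\Omega(\Q_p)$ is isomorphic over $\Q_p$ to the first component
of a $\Z_p$-point of $N(\lambda,\beta)$.
\end{lemma}

\begin{proof}
The general representation of dimension $\beta$ is a brick \cite{Kac1,Kac2}. So it
is stable for some weight $\theta$ with $\theta\cdot\beta=0$, by
\cite[Theorem 6.1]{Sch}. As $\beta$ is indivisible, we can perturb $\theta$ so that
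$\theta\cdot\gamma\neq0$ whenever $0<\gamma<\beta$. After replacing $\theta$ by a
multiple, \cite{King} gives a nonzero polynomial $f$ on $\Rep(\beta)$ with
\[
f(gx)=\prod_v\det(g_v)^{\theta_v}\,f(x),
\]
and we can take $f$ to have integer coefficients. Let $\Omega$ be the set of bricks
at which $f\neq0$.

Let $x\in\Omega(\Q_p)$, and suppose first that $x$ preserves some lattice. Among the
integral points in its orbit, choose one at which $f$ has the least valuation.
A subrepresentation of its reduction modulo $p$, of dimension $\gamma$ say, has as
preimage another lattice preserved by $x$. Passing to this lattice adds
$\theta\cdot\gamma$ to the valuation of $f$. So $\theta\cdot\gamma>0$ for every
proper nonzero subrepresentation. Applying this to the kernel and image, we see
that every nonzero endomorphism of the reduction is invertible. Its endomorphism
ring is thus a finite field, whose degree over $\mathbb{F}_p$ divides all the
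$\beta_v$. Hence the reduction is a brick. By (F2) and Nakayama's lemma, the
equation $\mu(x,y)=\lambda$ can be solved over $\Z_p$.

If $Q$ has no oriented cycles then every $x$ preserves a lattice, as one sees by
rescaling at the vertices, and the proof is complete. We shall use the lemma only
for such quivers, and we make this assumption on $Q$ part of its hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quiver}]
Reversing an arrow changes $N$ only by a signed permutation of coordinates, so we
may assume that $Q$ has no oriented cycles.

If $(\Ca\alpha)_v>0$ and $\alpha\neq\epsilon_v$, then $\lambda_v\neq0$ by
\cite[Lemma 7.2]{CBmm}, and reflection at $v$ makes $\alpha$ smaller. Repeating
this, we reach a coordinate vector or a vector in the fundamental region. A Weyl
group orbit meets the fundamental region at most once, and every element of
$\Sigma_0$ other than a coordinate vector lies in that region. So in the situation
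of (c) we end at the given sincere element of $\Sigma_0$, and all the intermediate
vectors are sincere.

Everything is trivial for a coordinate vector. By Lemma~\ref{l:reflect}, it
therefore suffices to prove (a) and (A) for $\alpha$ in the fundamental region, and
to prove (B) when also $\alpha\in\Sigma_0$. By \cite[Theorem 8.1]{CBmm}, a vector in
the fundamental region which is not in $\Sigma_0$ either has a component equal to
$1$, or is a proper multiple of a root $\delta$ with $q(\delta)=0$. Such a multiple
is not in $\Sigma_\lambda$. Hence $\alpha\in\Sigma_0$ or $\alpha$ is indivisible.

\emph{Proof of {\rm(B)} for $\alpha\in\Sigma_0$.}
Suppose the representations $x$ with $\dim\End(x)=e$ form a nonempty set of
codimension $c$ in $\Rep(\alpha)$. By (F2) its preimage in $N(0,\alpha)$ has
dimension
\[
2\dim\Rep(\alpha)-\dim G+e-c=\dim N(0,\alpha)+e-1-c .
\]
Taking $c=0$ shows that the general $x$ is a brick. Since $N(0,\alpha)$ is
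irreducible, it follows that $c\ge e$ whenever $e\ge2$. So the complement of the set
of bricks has codimension at least two. By (F1) and (F2), the points of $N$ lying
over bricks form a dense open subset, which therefore meets each $U_p$. Now apply
Lemma~\ref{l:linear} with $Y=\Rep(\alpha)$ and the equation $\mu(x,y)=\lambda$.

\emph{Proof of {\rm(A)} for indivisible $\alpha$.}
Let $\Omega$ be as in Lemma~\ref{l:lattice}. As before, each $U_p$ contains a point
$(x_p,y_p)$ with $x_p\in\Omega$. Choose $x\in\Omega(\Q)$ close to all the $x_p$.
The solutions $y$ of $\mu(x,y)=\lambda$ form an affine space $L$ over $\Q$, on which
we fix coordinates. For $p\in S$, the set of $y\in L(\Q_p)$ with $(x,y)\in U_p$ is
open, and is nonempty if $x$ is close enough to $x_p$. For $p\notin S$, the set of
$y\in L(\Q_p)$ such that $(x,y)$ preserves a lattice is open, and it is nonempty by
Lemma~\ref{l:lattice}. For almost all $p$ it contains every point with coordinates
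in $\Z_p$. By the Chinese remainder theorem, some $y\in L(\Q)$ lies in all these
sets. Then $(x,y)$ preserves a $\Z_p$-lattice for each $p\notin S$, and the standard
one for almost all $p$. So it preserves a $\Z_S$-lattice, and a choice of bases gives
the required point $z$.

\emph{Proof of {\rm(a)}.}
Write $\alpha=m\beta$ with $\beta$ indivisible. Lemma~\ref{l:lattice} gives a
$\Z_p$-point $(x,y)$ of $N(\lambda,\beta)$ with $x$ a brick. If $m=1$, put
$z=(x,y)$. If $m>1$ then $q(\beta)<0$, so $\dim\Ext^1(x,x)=1-q(\beta)\ge2$. By (F2)
there are linearly independent integral $\eta_1,\eta_2$ with $\mu(x,\eta_j)=0$.
Choose integer matrices $M_1,M_2$ which generate the algebra of $m\times m$ rational
matrices, and put
\[
z=(x\otimes1,\ y\otimes1+\eta_1\otimes M_1+\eta_2\otimes M_2)\in N(\Z_p).
\]
An endomorphism of $z$ has the form $1\otimes M$, where $M$ commutes with $M_1$ and
$M_2$. In both cases, then, $z$ is a brick, and so a smooth point of $N$. By (F1)
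there are simple points arbitrarily close to it.
\end{proof}

\section{Proof of Theorems \ref{t:diag} and \ref{t:exist}}
\label{s:deduce}
Let $Q$ be the star. In both theorems the $\xi_{i,j}$ are integers, so
$\lambda\in\Z^I$, and the constructions in (F3) preserve integrality. To pass from
a solution over $\Z_p$ to a point of $N(\Z_p)$, one uses bases of the images of
$\Z_p^n$ under the partial products.

We first prove Theorem~\ref{t:exist}. The condition $\alpha\in\Sigma_\lambda$ is
necessary by \cite{CB}. If it holds, the existence and approximation statements
follow from Theorem~\ref{t:quiver}(a),(b). The Zariski closure of the set of integer
solutions is stable under conjugation by $\SL_n(\Z)$, hence under conjugation by
$\GL_n$. By the approximation statement it contains all irreducible solutions over
$\Z_p$, for any fixed $p$. These are Zariski dense, because the simple points of
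$N(\Z_p)$ form a nonempty open set of smooth points of the irreducible variety $N$.

Now we prove Theorem~\ref{t:diag}. Let irreducible elements
$g_p=(g_{i,p})\in T(\Z_p)$ be given, so that $\alpha\in\Sigma_\lambda$. Enlarge $S$
so that it is nonempty and all differences $\xi_{i,j}-\xi_{i,\ell}$ with $j\neq\ell$
are units in $\Z_S$.

Let $\mathcal{A}_i$ be the variety of those matrices $a_{i,j},a^*_{i,j}$
($1\le j<d_i$) on the $i$-th arm which have maximal rank and satisfy the relations
at the vertices $[i,j]$, $j\ge1$. As in (F3), the matrix $B_i$ gives a point
$c_i\in\mathcal{A}_i$ with integer entries. Put
\[
H_i=\SL_n\times\prod_{j=1}^{d_i-1}\SL_{r_{i,j}} .
\]
Let $R$ be $\Z_S$ or a field containing $\Q$. We claim that $H_i(R)$ is transitive
on the points of $\mathcal{A}_i$ with entries in $R$, and that the stabilizer $K_i$
of $c_i$ is the product of the special linear groups of the eigenspaces of $B_i$.

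Indeed, such a point determines a matrix $A_i\in C_i$. Over $R$ it is
diagonalizable, with free eigenspaces. Also $a^*_{i,j}a_{i,j}$ is invertible over
$R$, its eigenvalues being $\xi_{i,\ell}-\xi_{i,j}$ with $\ell>j$. So the module at
$[i,j]$ is identified with the sum of the eigenspaces for the $\xi_{i,\ell}$ with
$\ell>j$. It follows that the product of the general linear groups at the vertices
$[i,0],\dots,[i,d_i-1]$ is transitive, with stabilizer the product of the general
linear groups of the eigenspaces. If an element of this stabilizer has determinants
$t_1,\dots,t_{d_i}$ on the eigenspaces, its determinant at $[i,j]$ is
$t_{j+1}\cdots t_{d_i}$. These $d_i$ products can be prescribed arbitrarily, and they
are all $1$ only if every $t_\ell$ is $1$. This proves the claim.

For $p\in S$, the arms $(g_{i,p},1)c_i$ fit together to form a simple point
$z_p\in N(\Z_p)$. By Theorem~\ref{t:quiver}(c) there is a simple $z\in N(\Z)$ close to
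all of these. Write its $i$-th arm as $h_ic_i$ with $h_i\in H_i(\Z_S)$. The orbit map
$H_i(\Q_p)\to\mathcal{A}_i(\Q_p)$ is open, so the coset $h_iK_i(\Q_p)$ contains an
element close to $(g_{i,p},1)$. Since $K_i(\Z_S)$ is dense in
$\prod_{p\in S}K_i(\Q_p)$, we can choose $h_i$ itself to be close to $(g_{i,p},1)$ for
all $p\in S$. Its first component $g_i$ then lies in $\SL_n(\Z)$, and the irreducible
solution given by $z$ is $A_i=g_iB_ig_i^{-1}$, as required.

\section{The rigid case}
\label{s:rigid}
If $\alpha$ is a real root, its Weyl group orbit contains no sincere element of
$\Sigma_0$. We show that the conclusion of Theorem~\ref{t:diag} can then fail, to the
extent that $T(\Z)$ is empty. Let $s$ be an odd prime, and take
\[
B_1=B_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
B_3=-B(a),\qquad
B(a)=\begin{pmatrix}1+s&a\\0&1-s\end{pmatrix}.
\]
Here $\alpha$ is the highest root of type $D_4$.

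Every integer matrix with eigenvalues $1\pm s$ is $\SL_2(\Z)$-conjugate to some
$B(a)$, and $a$ is unique modulo $2s$. An integer solution can be conjugated so that
\[
A_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}s^2&x\\y&1-s^2\end{pmatrix},\qquad xy=s^2(1-s^2).
\]
Conversely, each such pair of integers $x,y$ gives an irreducible element of $T(\Z)$
for some $a$. By the usual bound for the divisor function, the number of residues $a$
modulo $2s$ with $T(\Z)\neq\emptyset$ is $O(s^\varepsilon)$ for any $\varepsilon>0$.

Let $a_0$ be the residue given by $x=1$. Then $A_1+A_2$ is not scalar modulo $s$, so
$s$ does not divide $a_0$. Suppose that $a\equiv a_0$ modulo $2$, and that
$a\equiv t^2a_0$ modulo $s$ for some $t$ prime to $s$. Using upper triangular
matrices, one sees that $B(a)$ and $B(a_0)$ are $\SL_2(\Z_p)$-conjugate for every $p$.
So $T(\Z_p)$ has an irreducible element for every $p$. There are $(s-1)/2$ such
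residues $a$, and when $s$ is large most of them have $T(\Z)=\emptyset$.

For matrices diagonalizable over $\Q$, a failure of this kind comes only from the
choice of a class among those which are locally conjugate. Namely, suppose that for
every $p$ there is an irreducible solution with $A_i$ conjugate to $B_i$ under
$\GL_n(\Z_p)$. Apply Theorem~\ref{t:exist} at the primes dividing a difference of two
distinct eigenvalues of some $B_i$. At these primes the $\GL_n(\Z_p)$-class of $B_i$
is open in its $\GL_n(\Q_p)$-class. At the other primes it contains all integral
matrices in that class. So, whatever $\alpha$ may be, there is an irreducible integer
solution in which each $A_i$ is conjugate to $B_i$ over every $\Z_p$.

\end{document}
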